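# A short proof of the cluster dilogarithm identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every period of a cluster algebra gives an identity for the Rogers dilogarithm. We prove this for all skew-symmetrizable exchange matrices directly from the mutation rule for $y$-variables, using the chain rule and limits along rays. The proof uses no $x$-variables, $F$-polynomials, exterior squares, canonical coordinates, scattering diagrams or extensions of the exchange matrix. It also gives a converse.

## 1. The theorem

Let $B=(b_{ij})$ be an $n\times n$ integer matrix. Let $D=\operatorname{diag}(d_1,\dots,d_n)$, with all $d_i>0$, be such that $DB$ is skew-symmetric. Write $[a]_+=\max(a,0)$. The *mutation* of $(B,y)$ at $k$ is given by [FZ]

$$
b'_{ij}=\begin{cases}-b_{ij}&k\in\{i,j\},\\ b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+&\text{otherwise,}\end{cases}\tag{1}
$$

$$
y'_k=y_k^{-1},\qquad y'_i=y_i\,y_k^{[b_{ki}]_+}(1+y_k)^{-b_{ki}}\quad(i\ne k).\tag{2}
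$$

Start with $B[0]=B$ and independent variables $y[0]=y=(y_1,\dots,y_n)$. Mutating successively at $k_0,\dots,k_{T-1}$ gives pairs $(B[s],y[s])$ for $0\le s\le T$. Call the sequence *$y$-periodic* if $y[T]$ is a permutation of $y$.

Now run (2) in the tropical semifield, where monomials are added by taking the minimum of each exponent. Then $y_i[s]$ becomes a monomial, whose exponent vector $c_i[s]$ is its *$c$-vector*. The sign-coherence theorem [DWZ; GHKK, Corollary 5.5] says that each $c$-vector is nonzero, with entries either all nonnegative or all nonpositive. The *tropical sign* $\varepsilon_s=\pm1$ is the sign of $c_{k_s}[s]$.

With $L$ the Rogers dilogarithm, put

$$
\tilde L(x)=L\Big(\frac{x}{1+x}\Big)=\frac12\int_0^x\Big(\frac{\log(1+r)}{r}-\frac{\log r}{1+r}\Big)\,dr\qquad(x\ge0).
$$

**Theorem 1.** *If the sequence is $y$-periodic, then for every $y\in\mathbb R_{>0}^n$,*

$$
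\sum_{s=0}^{T-1}\frac{\varepsilon_s}{d_{k_s}}\,\tilde L\big(y_{k_s}[s]^{\varepsilon_s}\big)=0.\tag{3}
$$

This contains Theorem 6.1 of Gekhtman, Nakanishi and Rupel [GNR], whose derivation in their Theorems 6.8 and 6.9 is their main result. They assume in addition that the exchange matrix and the $x$-variables are periodic. These conditions are known to follow from $y$-periodicity by the synchronicity theorem [N2], but we use neither them nor that theorem.

### Previous proofs

The identity is due to Nakanishi [N1], following Frenkel–Szenes [FS], Chapoton [Cha] and Fock–Goncharov [FG]. Its skew-symmetrizable case was conditional on sign-coherence until [GHKK]. The form (3) appears in [KN]. Three methods of proof are known, and the monograph [N4] presents all of them.

* **Algebraic** [N1]. The separation formula expresses $y_k$ and $1+y_k$ through $c$-vectors and $F$-polynomials. A calculation shows that the terms $d_k^{-1}\,y_k\wedge(1+y_k)$ telescope in an exterior square. Periodicity of the $F$-polynomials makes their sum vanish, and the criterion of [FS] then shows that the dilogarithm sum is constant.
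* **Mechanical** [GNR]. One introduces $2n$ canonical variables, proves that they are periodic, and varies an action integral. This settles the case of invertible $B$. Singular $B$ requires an extension theorem for periods, which rests on sign-coherence, tropical duality and [CHL].
* **Scattering diagrams** [N3]. One works in the consistent scattering diagram of [GHKK] and reduces the identity to possibly infinitely many pentagon identities.

Each method needs the periodicity of some object other than the $y$-variables.

### What is new

The proof below stays in the $n$ variables $\log y_i$. It has two new steps.

1. One application of the chain rule gives formula (8), valid for every mutation sequence. For a period, it shows that the dilogarithm sum is constant on each translate of the image of $DB$.
2. Along a generic direction in that image, the sum has the same limit on all these translates. This handles singular $B$.

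No theorem of cluster theory is used to prove that the sum is constant. Sign-coherence, which is needed to state (3), enters only in the last lines, to identify the signs. The argument also yields the following criterion, which to my knowledge is new.

**Theorem 2.** *Take any mutation sequence, and allow $B$ to have real entries. The function $\sum_s d_{k_s}^{-1}\tilde L(y_{k_s}[s])$ is constant on $\mathbb R_{>0}^n$ if and only if both of the following hold:*

* **(L)** *$\log y[T]$ is a linear function of $\log y$;*
* **(E)** *each index whose row in $B$ is zero occurs an even number of times among $k_0,\dots,k_{T-1}$.*

Some ingredients are classical. Part (a) of the lemma below is the compatibility of mutation with the log-canonical Poisson bracket [GSV, FG]. Formula (8) is a vector-field counterpart of the fact that the Rogers dilogarithm is a generating function for mutation [APP, GNR, BK]. Evaluating a sum already known to be constant by sending its arguments to $0$ or $\infty$ is standard [Cha, N1, Che]. In Step 2 we use such a limit to prove constancy.

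## 2. Proof of Theorem 1

### Logarithmic coordinates

Put $z_i[s]=\log y_i[s]$, regarded as a smooth function of $z=z[0]\in\mathbb R^n$. With $f(t)=\log(1+e^t)$, rule (2) reads

$$
z'_k=-z_k,\qquad z'_i=z_i+[b_{ki}]_+z_k-b_{ki}f(z_k)\quad(i\ne k).\tag{4}
$$

Let $\kappa=\tilde L(1)$ and $\ell(t)=\tilde L(e^t)-\kappa$. Then

$$
2\ell'(t)=f(t)-tf'(t).\tag{5}
$$

The right side is even, because $f(-t)=f(t)-t$. As $\ell(0)=0$, the function $\ell$ is odd. As $\tilde L(0)=0$, we have $\ell(\pm\infty)=\pm\kappa$. Define

$$
t_s=z_{k_s}[s],\qquad S(z)=\sum_{s=0}^{T-1}\frac{\ell(t_s(z))}{d_{k_s}}.
$$

For $\varepsilon=\pm1$ we have $\varepsilon\tilde L(e^{\varepsilon t})=\ell(t)+\varepsilon\kappa$. So (3) is equivalent to

$$
S(z)=-\kappa\sum_s\frac{\varepsilon_s}{d_{k_s}}.\tag{6}
$$

### One mutation

Put $\Omega_s=DB[s]$ and $\Omega=\Omega_0$. For $q\in\mathbb R$, let $J_s(q)$ be the matrix of the linear map obtained from the step $z[s]\mapsto z[s+1]$ by replacing $f(t)$ with $qt$ in (4). Its determinant is $-1$. Let $e_1,\dots,e_n$ be the standard basis.

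**Lemma.** *For $k=k_s$ and every $q\in\mathbb R$,*

$$
\begin{aligned}
&\text{(a)}\quad J_s(q)\,\Omega_s\,J_s(q)^{\top}=\Omega_{s+1},\\
&\text{(b)}\quad z[s+1]=J_s(q)\,z[s]-\frac{f(t_s)-qt_s}{d_k}\,\Omega_{s+1}e_k .
\end{aligned}
$$

*Proof.* Write $b_{ij}$ and $b'_{ij}$ for the entries of $B[s]$ and $B[s+1]$. By induction using (a), $\Omega_s$ is skew-symmetric, so $d_ib_{ik}=-d_kb_{ki}$.

Row $k$ of $J_s(q)$ is $-e_k^\top$. Row $i\neq k$ is $e_i^\top+a_ie_k^\top$, where $a_i=[b_{ki}]_+-qb_{ki}$. Hence the $(i,j)$ entry on the left of (a) is $-d_ib_{ij}$ if $k\in\{i,j\}$. Otherwise it is

$$
d_ib_{ij}+d_k(a_ib_{kj}-a_jb_{ki})=d_ib_{ij}+d_k\big([b_{ki}]_+b_{kj}-b_{ki}[b_{kj}]_+\big).
$$

In both cases this equals $d_ib'_{ij}$ by (1). Part (b) restates (4), since $(\Omega_{s+1}e_k)_i=-d_ib_{ik}=d_kb_{ki}$. ∎

In Step 1, $q$ will be the slope of a tangent line of $f$. In Step 2, it will be the slope of an asymptote.

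### Step 1. $S$ is constant along the image of $\Omega$

Let $P_s$ be the Jacobian matrix of $z\mapsto z[s]$. By the chain rule, $P_0=I$ and $P_{s+1}=J_s(q)P_s$ with $q=f'(t_s)$. So $P_s$ is invertible, and (a) gives $P_s\Omega P_s^\top=\Omega_s$. For $k=k_s$ we have $z_k[s+1]=-t_s$, and therefore

$$
P_{s+1}^{-1}\Omega_{s+1}e_k=\Omega P_{s+1}^\top e_k=-\Omega\nabla t_s .
$$

Multiply (b), with the same $q$, by $P_{s+1}^{-1}$ and use (5):

$$
P_{s+1}^{-1}z[s+1]-P_s^{-1}z[s]=\frac{2\ell'(t_s)}{d_{k_s}}\,\Omega\nabla t_s .\tag{7}
$$

Summing over $s$ gives

$$
\boxed{\,2\,\Omega\nabla S=P_T^{-1}z[T]-z.\,}\tag{8}
$$

By periodicity $z[T]$ is linear in $z$, so $z[T]=P_Tz$ and $\Omega\nabla S=0$. Since $\Omega$ is skew-symmetric, $\nabla S$ is orthogonal to the image of $\Omega$. Thus

$$
S(z+\Omega\xi)=S(z)\qquad\text{for all }z,\xi\in\mathbb R^n.\tag{9}
$$

### Step 2. $S$ is constant

*Limits along rays.* For $v\in\mathbb R^n$, define $v[s]$ from $v[0]=v$ by rule (4) with $f(t)$ replaced by $[t]_+$. Put $\tau_s(v)=v_{k_s}[s]$.

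Fix $z$ and let $\lambda\to+\infty$. Since $f(t)-[t]_+$ is bounded, $f(\lambda a+O(1))=\lambda[a]_++O(1)$ for each real $a$. By induction on $s$, the value of $z[s]$ at the point $z+\lambda v$ is $\lambda v[s]+O(1)$. Hence

$$
\lim_{\lambda\to+\infty}\ell\big(t_s(z+\lambda v)\big)=\kappa\operatorname{sgn}\tau_s(v)\qquad\text{if }\tau_s(v)\ne0.\tag{10}
$$

*Zero rows.* Call an index *isolated* if its row in $B$, equivalently its column, is zero. By (1), the set of isolated indices is the same for all $B[s]$. If $k$ is isolated, then $z_k[s]$ changes sign at each mutation at $k$ and is otherwise unchanged. Periodicity forces an even number of mutations at $k$. Since $\ell$ is odd, their terms in $S$ cancel in pairs. So we may restrict the sum $S$ to

$$
N=\{s:\ k_s\text{ is not isolated}\}.
$$

*A generic direction.* By its definition, $v[s]=Av$, where $A$ is one of the finitely many products

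$$
J_{s-1}(q_{s-1})\cdots J_0(q_0),\qquad q_0,\dots,q_{s-1}\in\{0,1\}.
$$

For $s\in N$ and any such product $A$, part (a) gives

$$
\big(e_{k_s}^\top A\,\Omega\big)A^\top=e_{k_s}^\top\Omega_s\ne0 .
$$

So the linear form $\xi\mapsto e_{k_s}^\top A\,\Omega\xi$ is nonzero. Choose $\xi$ outside the kernels of these finitely many forms, and put $v=\Omega\xi$. Then $\tau_s(v)\ne0$ for all $s\in N$. By (9) and (10),

$$
S(z)=\lim_{\lambda\to+\infty}S(z+\lambda v)=\kappa\sum_{s\in N}\frac{\operatorname{sgn}\tau_s(v)}{d_{k_s}} .
$$

The right side does not depend on $z$.

### Step 3. The value of the constant

Now take $v=(-1,\dots,-1)$. By definition, the $c$-vectors start from $c_i[0]=e_i$ and obey

$$
c'_k=-c_k,\qquad c'_i=c_i+[b_{ki}]_+c_k-b_{ki}\min(c_k,0)\quad(i\neq k),
$$

with the minimum taken entrywise. The entries of $c_k$ have one sign, so $\min(c_k,0)\cdot v=[c_k\cdot v]_+$. By induction, $v_i[s]=c_i[s]\cdot v$. Thus $\tau_s(v)$ is nonzero and has sign $-\varepsilon_s$. Since $S$ is constant, (10) gives

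$$
S=\lim_{\lambda\to+\infty}S(\lambda v)=-\kappa\sum_s\frac{\varepsilon_s}{d_{k_s}} .
$$

This is (6), and Theorem 1 is proved. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Proof of Theorem 2

The function in Theorem 2 differs from $S$ by a constant. Steps 1 and 2 did not use the integrality of $B$, and they used periodicity only through (L) and (E). So these conditions are sufficient.

Conversely, suppose that $S$ is constant, and write $\Phi(z)=z[T]$. By (8), $\Phi(z)=P_T(z)\,z$ for all $z$. Hence $\Phi(0)=0$, and $\lambda^{-1}\Phi(\lambda z)$ has zero derivative in $\lambda>0$. Letting $\lambda\to0$ gives $\Phi(z)=P_T(0)z$, which is (L).

If an isolated index $k$ occurred an odd number of times, then $S$ would equal $\ell(z_k)/d_k$ plus a function of the other coordinates. It would not be constant, so (E) holds. ∎

### The other formulations in [GNR]

**The $\hat y$-variables.** Theorem 6.8 of [GNR] is (3) for the variables $\hat y_i[s]=\prod_jx_j[s]^{b_{ji}[s]}$, evaluated at positive values of the initial $x$-variables. These variables obey (2) [FZ, Proposition 3.9]. So that statement is Theorem 1 at the point $y=\hat y[0]$. Theorem 6.9 of [GNR] passes from these points to all of $\mathbb R^n_{>0}$, which Theorem 1 covers directly.

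**The action.** Theorems 6.3 and 6.7 of [GNR] say that an action vanishes on the whole phase space. Their setting has coordinates $(u,p)\in\mathbb R^{2n}$, with

$$
w_i=\sum_jb_{ji}u_j,\qquad z_i=d_ip_i+w_i .
$$

At step $s$, write $k=k_s$, $\varepsilon=\varepsilon_s$ and $g=\log(1+y_k^{\varepsilon})$. They lift the mutation (2) to the map

$$
\tilde u_i=u_i-\tfrac12\delta_{ki}\,g,\qquad \tilde p_i=p_i-\frac{b_{ki}}{2d_i}\,g,
$$

followed by a linear map of the form $(\tilde u,\tilde p)\mapsto(M\tilde u,(M^\top)^{-1}\tilde p)$. The action is $\sum_s\mathcal L[s]$, where

$$
\mathcal L[s]=-\tfrac12\,g\,p_k-\frac{\varepsilon}{2d_k}\operatorname{Li}_2(-y_k^{\varepsilon}).
$$

Since $b_{ki}/d_i=-b_{ik}/d_k$, we have $\tilde u\cdot\tilde p-u\cdot p=-\tfrac12 g\,(p_k-w_k/d_k)$. Combining this with $\tilde L(x)=-\operatorname{Li}_2(-x)-\frac12\log x\log(1+x)$ gives

$$
2\mathcal L[s]=\frac{\varepsilon_s}{d_{k_s}}\tilde L\big(y_{k_s}[s]^{\varepsilon_s}\big)+u[s+1]\cdot p[s+1]-u[s]\cdot p[s].
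$$

Their hypothesis is that $B$, $u$ and $p$ return to their initial values up to one fixed permutation, for every initial point. The last two terms then telescope to zero. Taking $u[0]=0$ shows that each $z_i[T]$ is a fixed positive multiple of some $z_j$, so (L) and (E) hold. Theorem 2 and Step 3 now give (3). Hence $\sum_s\mathcal L[s]=0$ at every point of the phase space.
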